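\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{informal}{Informal Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sigs}{\mathbf{s}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\supp}{\operatorname{supp}}

\title{Truthful Online Combinatorial Auctions\\ with Interdependent XOS Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truthful combinatorial auctions for agents who arrive in random order and have interdependent values. Each agent privately holds a real signal, and her publicly known valuation over bundles depends on all signals. For valuations that are XOS over items and subadditive over signals, Feldman, Mauras, Mohan, and Reiffenh\"auser (2025) gave constant-competitive algorithms. Their truthful mechanism needs two more assumptions: valuations must be unit-demand and separable.

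We determine, up to constant factors, the competitive ratio without these assumptions. For separable XOS valuations we give a universally truthful $O(1)$-competitive mechanism, which settles the case they left open. Without separability, the optimal ratio for $n$ agents is $\Theta(\log n/\log\log n)$. The lower bound holds even for matching and for truthfulness in expectation. It is caused by the need to allocate immediately: offline, we obtain a universally truthful $O(\log\log n)$-approximation without separability.
\end{abstract}

\section{Introduction}

In the secretary model~\cite{Dyn63}, agents appear in random order and each must be served or turned away on the spot. The model is a standard way to study markets whose seller has no prior over the buyers. In many such markets, what a bundle is worth to one buyer also depends on what other buyers know. This is captured by the interdependent values model of Milgrom and Weber~\cite{MW82}.

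Feldman, Mauras, Mohan, and Reiffenh\"auser~\cite{FMMR25} recently combined the two models with combinatorial valuations. They gave a $2e$-competitive algorithm for XOS valuations. For strategic agents they gave a $4e$-competitive truthful mechanism, subject to two restrictions:
\begin{enumerate}
\item \textbf{Unit demand}: each agent wants one item, so allocations are matchings.
\item \textbf{Separability}: each value is the sum of a term depending on the agent's own signal and a term depending on the other signals.
\end{enumerate}
The first is inherited from the truthful matching mechanism of Reiffenh\"auser~\cite{Rei19}, and the second from the offline mechanism of Eden et al.~\cite{EFFGK19}. The truthful ratio for XOS valuations is the one entry marked as unknown in~\cite[Table~1]{FMMR25}.

\paragraph{Our Model.}
We use the model of~\cite{FMMR25} unchanged. There are $n$ agents and $m$ items. Each agent's private information is a nonnegative real signal, and her valuation function becomes known when she arrives. Bundles are assigned on arrival, and payments may be collected at the end. All valuations are XOS over items and subadditive over signals.

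\paragraph{Question 1:} Is there a constant-competitive truthful mechanism for XOS valuations?

\paragraph{Question 2:} What can truthful mechanisms achieve without separability?

\subsection{Our Results}

We answer both questions for online mechanisms, up to constant factors (Table~\ref{tab}).

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Setting & Previous work & This paper (XOS)\\ \hline
Online, separable & $4e$ for matching~\cite{FMMR25} & $O(1)$ (Theorem~\ref{thm:const})\\
 & $O(\log\log m)$ for XOS, via~\cite{RS26} & \\ \hline
Online, non-separable & $4e$ for one item~\cite{MMR24} & $\Theta(\frac{\log n}{\log\log n})$ (Theorems~\ref{thm:upper}, \ref{thm:lower})\\ \hline
Offline, non-separable & $k+3$ for $k$ signal values~\cite{EFFGK19} & $O(\log\log n)$ (Theorem~\ref{thm:offline})\\ \hline
\end{tabular}
\caption{Ratios of truthful mechanisms. The bound of~\cite{EFFGK19} allows general valuations over items and assumes submodularity over signals.}
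\label{tab}
\end{table}

\begin{informal}
For separable XOS valuations there is a universally truthful, constant-competitive secretary mechanism.
\end{informal}

\begin{informal}
Without separability, the best ratio of a truthful secretary mechanism is $\Theta(\log n/\log\log n)$, both for XOS and for unit-demand valuations.
\end{informal}

So the unit-demand assumption of~\cite{FMMR25} can be dropped at constant cost, while the separability assumption cannot. The second loss is much smaller if the seller may wait for all agents.

\begin{informal}
Without separability, there is a universally truthful offline $O(\log\log n)$-approximation for XOS valuations, for any number of signal values.
\end{informal}

We do not optimize constants or address running time. Our proofs use the fact that signals are real numbers, although values may depend on them in any monotone way. When an agent's entire XOS function is private, we do not improve on the $O(\log\log m)$ ratio of Rubinstein and Singla~\cite{RS26}.

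\paragraph{The Obstacle.}
Secretary algorithms decide what an agent should get as if all items were available, and hand over the part that is left. Since this request ignores availability, a sample can predict it. A truthful mechanism must let the agent react to what is left. She may then switch to items that no sampled agent requested, and take them cheaply from a later agent who values them far more.

\paragraph{Our Approach.}
Fix item prices. A bundle that gives surplus $2^k$ at some signal gives at least as much at every higher signal. So one bundle per power of two approximately serves all signals. We call this public list the agent's \emph{ladder}. We offer her the available part of each rung, with an entry fee proportional to $2^k$. We cannot predict which rung she picks, but the fee rules out rungs far above her own, and the rest form a geometric series. Everything she \emph{might} take therefore has total weight comparable to her surplus, and this quantity does not depend on availability. A sample can then protect valuable items against all her possible choices at once.

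This works when agents retain much of the welfare as surplus. When competition removes the surplus, we show that the second-highest bids on the items are large, and posted prices succeed.

\subsection{Related Work}

\paragraph{Online Resource Allocation.}
Kesselheim et al.~\cite{KRTV13} gave an $e$-competitive, non-truthful secretary algorithm for XOS valuations. For truthful mechanisms with private XOS valuations, a long line of work led to the ratios $O((\log\log m)^2)$~\cite{AKS21} and $O(\log\log m)$~\cite{RS26}. These carry over to separable interdependent values by the sampling reduction of~\cite{EFFGK19,FMMR25}. Goel et al.~\cite{GKW10} study offline auctions in which each valuation is a private multiple of a public function.

The closest technique to ours is the non-truthful algorithm of D\"utting et al.~\cite{DKLRS24}. It runs the greedy algorithm of~\cite{DNS05} on one sample to get prices, and takes item thresholds from a second sample. We borrow this two-sample structure. The ladders, the thresholds based on all affordable rungs, and the trade-off with second-highest bids are what we add to obtain truthfulness. We also use the usual revenue-plus-utility analysis of posted prices~\cite{DNS06,FGL15} and the usual treatment of a dominant bidder~\cite{DNS06}.

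\paragraph{Interdependent Values.}
Eden et al.~\cite{EFFGK19} gave an offline $4$-approximation for separable valuations that are submodular over signals. Their bounds without separability grow with the size of the signal space. We use their signal sampling, their payment correction, and their split of a value into an own-signal part and a remainder. Mauras et al.~\cite{MMR24} studied secretary and prophet problems with interdependent values for a single item.

\section{Model and Preliminaries}

Let $M$ be the set of items. Agent $i\in[n]$ has a private signal $s_i\ge0$ and a valuation $v_i(X,\sigs)\ge 0$. It is nondecreasing in $X\subseteq M$ and in $\sigs=(s_1,\dots,s_n)$, and $v_i(\emptyset,\sigs)=0$. The profile $\sigs_A$ agrees with $\sigs$ on $A$ and is zero elsewhere. For $y\in\R_{\ge0}^M$ we write $y(X)=\sum_{j\in X}y_j$. Empty maxima are zero, logarithms are base two, and asymptotic bounds are for large $n$.

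\subsection{Valuations over Items and Signals}

\begin{definition}[XOS over items]
A set function $u$ is \emph{XOS} if every bundle $X$ has a \emph{supporting vector} $a\in\R_{\ge0}^M$, with $a(X)=u(X)$ and $a(Z)\le u(Z)$ for all $Z$.
\end{definition}

\begin{definition}[Subadditive over signals]
For all $X$, $\sigs$ and $A\subseteq[n]$, we have $v_i(X,\sigs)\le v_i(X,\sigs_A)+v_i(X,\sigs_{[n]\setminus A})$.
\end{definition}

\begin{definition}[Separable]
There are $f_i,g_i$ with $v_i(X,\sigs)=f_i(X,s_i)+g_i(X,\sigs_{-i})$.
\end{definition}

Throughout, every $v_i(\cdot,\sigs)$ is XOS and every $v_i$ is subadditive over signals. Separability is assumed only in Section~\ref{sec:const}.

\subsection{Truthfulness and Approximation Ratio}

A deterministic mechanism is \emph{truthful} if it is ex-post incentive compatible and individually rational. That is, for every profile and arrival order, if the others report truthfully, then a truthful report maximizes an agent's value minus payment, and this utility is nonnegative. A distribution over such mechanisms is \emph{universally truthful}. A mechanism is \emph{truthful in expectation} if these conditions hold in expectation over its coins.

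Let $\OPT$ be the optimal welfare and $\ALG$ the mechanism's welfare, both evaluated at the full profile $\sigs$. The ratio is $\alpha$ if $\E[\ALG]\ge\OPT/\alpha$ on every instance.

Our mechanisms give agents i.i.d.\ random roles, and only one role, the \emph{buyer}, can receive items. Online, we draw $n$ roles in advance, put the buyers last, and hand out the roles in order of arrival. Since the arrival order is uniform, the agents' roles are i.i.d., and all other agents are seen before the first buyer.

\subsection{From Interdependent Values to Chains}

\begin{definition}[Chain]
A \emph{chain} is a function $u(X,z)$ that is XOS in $X$ and nondecreasing in $z\ge0$. In a \emph{chain market}, each of at most $n$ agents has a public chain $u_i$ and a private signal $s_i$. We write $u_i(X)=u_i(X,s_i)$, and $\OPT(u)$ for the optimal welfare under these values.
\end{definition}

The following lemma is proved in the Appendix.

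\begin{lemma}[\cite{EFFGK19}]\label{lem:proxy}
Let $S$ contain each agent independently with probability $1/2$. For $i\notin S$, let $u_i(X,z)$ be the value $v_i(X,\cdot)$ at the profile $\sigs_S$ with coordinate $i$ set to $z$. These functions are chains, $u_i(X)\le v_i(X,\sigs)$, and $\E[\OPT(u)]\ge\OPT/4$.
\end{lemma}

\section{Ladders, Greedy Prices, and Thresholds}

This section develops three tools for chain markets, which all our mechanisms use.

\subsection{Ladders}

Fix a chain $u$ and prices $p\in\R^M_{\ge0}$. The \emph{surplus} at signal $z$ is $U(z,p)=\max_X\,(u(X,z)-p(X))$. A vector $y\in\R^M_{\ge0}$ is a \emph{bid} for $z$ at prices $p$ if
\[
u(X,z)\ge p(X)+y(X)\qquad\text{for all }X\subseteq\supp y .
\]
In particular, $u(X,z)\ge y(X)$ for every $X$. A bid is \emph{bold} if $y_j\ge p_j$ for all $j\in\supp y$. We work in one of two modes. In \emph{plain mode} all bids are permitted, and in \emph{bold mode} only bold bids are. Let $\varphi(z)$ be the largest total $y(M)$ of a permitted bid for $z$. For $k\in\mathbb Z$, let $I^k=\{z:\varphi(z)\ge2^k\}$.

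\begin{lemma}\label{lem:ladder}
The function $\varphi$ is well defined and nondecreasing. In plain mode $\varphi(z)=U(z,p)$, and in bold mode $U(z,2p)\le\varphi(z)\le U(z,p)$. If $I^k\neq\emptyset$, there is a single vector $y^k$ with $y^k(M)\ge2^k$ that is a permitted bid for every $z\in I^k$. In plain mode we may take $y^k(M)=2^k$.
\end{lemma}

\begin{proof}
Taking $X=\supp y$ shows that every bid has $y(M)\le U(z,p)$. If permitted bids converge to $y$, their supports eventually contain $\supp y$, so $y$ is permitted too. Hence the permitted bids for $z$ form a compact set, which contains $0$ and grows with $z$.

Let $\gamma=1$ in plain mode and $\gamma=2$ in bold mode. Take $X$ attaining $U(z,\gamma p)$, with supporting vector $a$. Put $y_j=a_j-p_j$ if $j\in X$ and $a_j\ge\gamma p_j$, and $y_j=0$ otherwise. This is a permitted bid, and $y(M)\ge a(X)-\gamma p(X)=U(z,\gamma p)$.

As $z$ ranges over $I^k$, the sets of permitted bids with total at least $2^k$ are nonempty, compact and nested. So they have a common point $y^k$. In plain mode a bid remains permitted when scaled down.
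\end{proof}

Fix a choice of the vectors $y^k$ depending only on $u$, $p$ and the mode, with $y^k(M)=2^k$ in plain mode. The \emph{level} of a signal $z$ with $\varphi(z)>0$ is $\lfloor\log\varphi(z)\rfloor$. A \emph{rung} is an integer that is the level of some signal, and the \emph{ladder} is the family of vectors $y^k$ over all rungs. For a rung $k$ we have $2^k\le y^k(M)<2^{k+1}$.

An agent's \emph{own bid} is $y^k$ for the level $k$ of her signal, or $0$ if $\varphi$ vanishes there. Its total is at least half her value of $\varphi$. Her ladder does not depend on her report.

\subsection{Greedy Prices}

\begin{algorithm}[h]
Rank the agents uniformly at random, independently of their arrival order.

Make each agent a \emph{setter} with probability $1/4$. Let $Q$ be the set of non-setters.

For each agent $i$, by increasing rank, let $p^i$ be the sum of $y_{i'}$ over the setters $i'$ of smaller rank. Let $(y_i^k)_k$ be her ladder at prices $p^i$, and let $k_i$ be her level and $y_i$ her own bid.
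\caption{Greedy prices}\label{alg:greedy}
\end{algorithm}

Only the setters' reports affect prices, so the ladder of a non-setter can be computed when she arrives. Let $p$ be the sum of all setters' bids. Put $a_{ij}=p^i_j+y_{ij}$ if $y_{ij}>0$, and $a_{ij}=0$ otherwise. Let $c_j$ be the second-largest entry of $(a_{ij})_{i\in Q}$, or $0$ if $|Q|<2$. Define
\[
W=\E\sum_{i\in Q}y_i(M),\qquad Y=\E\sum_{j}\max_{i\in Q}y_{ij},\qquad C=\E\sum_jc_j .
\]
Whether $i$ is a setter is independent of $y_i$. Therefore
\begin{equation}\label{eq:W}
\E\sum_{i}y_i(M)=\tfrac43W\qquad\text{and}\qquad\E[p(M)]=\tfrac13W .
\end{equation}

\begin{lemma}\label{lem:greedy}
In plain mode, $\OPT(u)\le3W$ and $W\le Y+5C$. In bold mode, $\OPT(u)\le4W$ and $W\le8Y$.

Equation~\eqref{eq:W} and the bound $W\le8Y$ also hold if each $y_i$ is any bold bid for $s_i$ at $p^i$, chosen from $u_i$, $s_i$, $p^i$ and independent coins.
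\end{lemma}

\begin{proof}
Let $(O_i)$ be an optimal allocation, and let $\gamma$ be as above. By Lemma~\ref{lem:ladder},
\[
u_i(O_i)\le U_i(s_i,\gamma p^i)+\gamma p^i(O_i)\le2y_i(M)+\gamma p(O_i).
\]
Summing and using~\eqref{eq:W} gives $\OPT(u)\le(8+\gamma)W/3$, which yields both bounds on $\OPT(u)$.

Fix an item $j$ and $\theta\ge0$. Say that $i$ \emph{crosses} $\theta$ if $p^i_j\le\theta<p^i_j+y_{ij}$. Reveal the agents by rank, showing each bid before the coin that decides whether its owner is a setter. Each crossing agent is then in $Q$ with conditional probability $3/4$. After a setter crosses $\theta$, nobody else does.

\emph{Plain mode.} Let $N_\theta$ count the agents of $Q$ that cross $\theta$, so that $\sum_{i\in Q}y_{ij}=\int_0^\infty N_\theta\,d\theta$. By the previous paragraph, $\Pr[N_\theta\ge r+1]\le\frac34\Pr[N_\theta\ge r]$. Hence
\[
\E[(N_\theta-1)^+]\le4\Pr[N_\theta\ge2]\le4\Pr[c_j>\theta].
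\]
Within $Q$, a value $\theta\ge c_j$ can be crossed only by the agent with the largest $a_{ij}$. So the set $\{\theta:N_\theta\ge1\}$ has length at most $c_j+\max_{i\in Q}y_{ij}$. Integrating and summing over $j$ gives $W\le4C+C+Y$.

\emph{Bold mode.} If $p_j>\theta$, some agent crosses $\theta$. Given that some agent crosses, the first to do so is in $Q$ with probability $3/4$. Thus $\Pr[\max_{i\in Q}a_{ij}>\theta]\ge\frac34\Pr[p_j>\theta]$. Bold bids satisfy $a_{ij}\le2y_{ij}$, so $2Y\ge\frac34\E[p(M)]=W/4$. Neither this argument nor~\eqref{eq:W} uses how the bids were selected.
\end{proof}

\subsection{Thresholds}

Condition on $Q$ and on vectors $(y_i)_{i\in Q}$. Suppose each $i\in Q$ has a random \emph{score} $B_i\in\R^M_{\ge0}$ and may be \emph{active}. Her score and her being active may be correlated, but different agents are independent. Every agent with $y_i\ne0$ is active with the same probability $\pi$. An independent fair coin makes each $i\in Q$ a \emph{tester} or a \emph{buyer}.

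The \emph{threshold} $\tau_j$ is the largest $B_{ij}$ of a tester. A buyer $i$ \emph{claims} item $j$ if $B_{ij}>\tau_j$. The \emph{safe set} of an active buyer is
\[
G_i=\{j:\ y_{ij}>\tau_j\text{ and no other buyer claims }j\}.
\]
For all other agents $G_i=\emptyset$.

\begin{lemma}\label{lem:safe}
$\displaystyle \E\sum_{i\in Q} y_i(G_i)\ \ge\ \frac\pi4\Big(\sum_j\max_{i\in Q}y_{ij}-\sum_{i\in Q}\E[B_i(M)]\Big).$
\end{lemma}

\begin{proof}
We prove the inequality for each item $j$. Let $i$ maximize $y_{ij}$, and let $\beta=\sum_{i'\in Q}\E[B_{i'j}]$. We may assume $y_{ij}>0$. Condition on $i$ being an active buyer, which has probability $\pi/2$ and does not affect the others. With probability at least $1/2$ no other buyer claims $j$, since it suffices that one holder of the largest other score is a tester. By Markov's inequality, $\tau_j\ge y_{ij}$ has probability at most $\beta/(2y_{ij})$. So item $j$ contributes at least $\frac\pi2\,y_{ij}\big(\frac12-\frac{\beta}{2y_{ij}}\big)=\frac\pi4(y_{ij}-\beta)$.
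\end{proof}

\section{Truthful Mechanism when Buyers are XOS and Separable}\label{sec:const}

In Algorithm~\ref{alg:main}, each buyer faces a menu of bundles and prices. If a bundle is listed several times, its price is the infimum of the listed prices, so the menu is finite. The buyer is assigned a bundle maximizing $u_i(X)$ minus its price, or nothing if this maximum is not positive. The set of unsold items is denoted by $J$.

\begin{algorithm}[h]
\begin{enumerate}
\item \textbf{Sample Phase.} Form the chain market of Lemma~\ref{lem:proxy}. Run Algorithm~\ref{alg:greedy} on it in plain mode, and split $Q$ into testers and buyers by fair coins.
\item \textbf{With probability $5/37$: Posted Prices.} Let $q_j$ be half the largest $a_{ij}$ of a tester. Offer each buyer every $X\subseteq J$ at price $q(X)$.
\item \textbf{Otherwise: Ladder Menus.} Make each $i\in Q$ active with probability $\pi=1/64$. Call her rung $k$ \emph{affordable} if $2^k/8<U_i(s_i,p^i)$. Her score $B_i$ is the sum of $y_i^k$ over affordable rungs if she is active, and $0$ otherwise. Offer each active buyer $i$, for \emph{every} rung $k$,
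\[
Z_i^k=\{j\in J:\ y^k_{ij}>\tau_j\}\quad\text{at price}\quad p^i(Z_i^k)+2^k/8 .
\]
\item \textbf{Payment Rule.} At the end, a buyer $i$ who received $X$ pays its menu price plus $g_i(X,\sigs_{-i})-g_i(X,(\sigs_S)_{-i})$.
\end{enumerate}
\caption{Truthful $O(1)$-approximation for separable XOS valuations}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:truthful}
For separable valuations, Algorithm~\ref{alg:main} is universally truthful.
\end{lemma}

\begin{proof}
Fix the coins, the order, and truthful reports of the other agents. An agent who faces no menu gets nothing and pays nothing. A buyer's menu is determined by public valuation functions and the reports of earlier agents, so her report cannot change it.

By separability, the extra term in her payment equals $v_i(X,\sigs)-u_i(X,s_i)\ge0$, and for fixed $X$ it does not depend on her report. Her true utility for $X$ is therefore $u_i(X,s_i)$ minus its menu price. A truthful report maximizes this over the menu, which includes getting nothing for free.
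\end{proof}

\begin{theorem}\label{thm:const}
For separable valuations that are XOS over items and subadditive over signals, Algorithm~\ref{alg:main} is a universally truthful secretary mechanism with $\E[\ALG]\ge\OPT/7104$.
\end{theorem}

\begin{proof}
Truthfulness is Lemma~\ref{lem:truthful}. Condition on $S$. Since $v_i\ge u_i$, it suffices to bound welfare in the chain market.

\emph{Posted prices.} For each item $j$ with $c_j>0$, sort $Q$ by decreasing $a_{ij}$, breaking ties by index. Call $j$ \emph{good} if the first agent is a buyer and the second is a tester. Given $Q$ and the bids, this has probability $1/4$, and it implies $q_j=c_j/2$. A good item that is sold yields revenue $c_j/2$.

Let $X_i$ be the set of good items that are never sold and for which $i$ is first. Buyer $i$ could have taken $X_i$. As $X_i\subseteq\supp y_i$, her utility is at least $a_i(X_i)-q(X_i)\ge c(X_i)/2$. Welfare is revenue plus utility, so this branch has expected welfare at least $C/8$.

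\emph{Ladder menus.} If $U_i(s_i,p^i)=0$, then $y_i=B_i=0$ and $i$ buys nothing. Otherwise $y_i(M)=2^{k_i}$ and $U_i(s_i,p^i)<2^{k_i+1}$. Every affordable rung is then at most $k_i+3$, so
\begin{equation}\label{eq:score}
B_i(M)\le\sum_{k\le k_i+3}2^k=16\,y_i(M).
\end{equation}
If buyer $i$ takes a bundle, it is $Z_i^k$ for some rung with $u_i(Z_i^k)-p^i(Z_i^k)>2^k/8$. This rung is affordable, so $B_i\ge y_i^k$. Hence \emph{a buyer takes only items that she claims, whatever the set $J$ is}.

Consequently, the safe set $G_i$ of an active buyer is unsold when she arrives, and $G_i\subseteq Z_i^{k_i}\subseteq\supp y_i$. Because $y_i$ is a bid at $p^i$, her own rung gives her utility at least $y_i(G_i)-y_i(M)/8$. The option she takes is worth at least that much to her. By Lemma~\ref{lem:safe}, inequality~\eqref{eq:score} and Lemma~\ref{lem:greedy}, the expected welfare of this branch is at least
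\[
\frac\pi4\,(Y-16\pi W)-\frac\pi2\cdot\frac W8=\frac{Y-W/2}{256}\ge\frac W{512}-\frac{5C}{256}.
\]

\emph{Combining the branches.} The terms in $C$ cancel:
\[
\frac5{37}\cdot\frac C8+\frac{32}{37}\Big(\frac W{512}-\frac{5C}{256}\Big)=\frac W{592}\ge\frac{\OPT(u)}{1776}.
\]
Averaging over $S$ loses a further factor of $4$, by Lemma~\ref{lem:proxy}.
\end{proof}

\section{Tight Bounds for Online Mechanisms without Separability}

Without separability, an agent's preference between two bundles can depend on future signals in a way that payments cannot cancel. We therefore offer each agent a single bundle, and then show that no mechanism does asymptotically better.

\subsection{Truthful Mechanism}\label{sec:window}

A \emph{threshold offer} to agent $i$ is a pair $(Z,I)$ chosen without her report, where $Z$ is a bundle and $I$ is an upward-closed set of signals. If her report is in $I$, she gets $Z$ and at the end pays $\inf_{z\in I}v_i(Z,(z,\sigs_{-i}))$. Otherwise she gets nothing. By monotonicity, her value for $Z$ is at least this price when $s_i\in I$, and at most this price when $s_i\notin I$. So threshold offers are truthful without separability.

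The next lemma, proved in the Appendix, lets us assume that an upper bound on values is known.

\begin{lemma}\label{lem:scale}
Let $u$ be a chain market with $u_i(X)\le v_i(X,\sigs)$, and let $\alpha\ge1$ and $D\ge0$. Suppose a mechanism takes a parameter $h>0$, and on every submarket $u'$ with $\max_iu_i'(M)\le h$ it satisfies
\[
\OPT(u')\le\alpha\,\E[\ALG]+O(h)+D .
\]
Adding a sampling step and a branch of threshold offers gives a mechanism that needs no parameter and satisfies $\OPT(u)\le O(\alpha)\,\E[\ALG]+2D$.
\end{lemma}

Given $h$, put $L=\lceil\log n\rceil$, $k_0=\lfloor\log h\rfloor$ and $K=\{k_0-L+1,\dots,k_0\}$. Guessing each agent's level in $K$ would lose a factor of $L$. We save a factor of $\log L$ by merging consecutive rungs into one offer. Let
\[
w=\lceil\tfrac12\log L\rceil,\qquad\Lambda=\max\{\lceil L/w\rceil,\,2^{w+5}\}=O(\log n/\log\log n).
\]
Split the $\Lambda w\ge L$ consecutive integers ending at $k_0$ into $\Lambda$ \emph{windows} of $w$ consecutive integers.

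\begin{algorithm}[h]
Run Algorithm~\ref{alg:greedy} in bold mode, and split $Q$ into testers and buyers.

Each $i\in Q$ draws a uniformly random window, with smallest element $\ell_i$. Let $d_i$ be the sum of $y_i^k$ over her rungs in this window. Her score is $B_i=d_i$ if $s_i\in I_i^{\ell_i}$, and $0$ otherwise.

Make each buyer $i$ the threshold offer $\big(\{j\in J:d_{ij}>\tau_j\},\ I_i^{\ell_i}\big)$.
\caption{Window offers, given $h$}\label{alg:window}
\end{algorithm}

\begin{theorem}\label{thm:upper}
For valuations that are XOS over items and subadditive over signals, there is a universally truthful $O(\log n/\log\log n)$-competitive secretary mechanism.
\end{theorem}

\begin{proof}
Form the chain market of Lemma~\ref{lem:proxy} and apply Lemma~\ref{lem:scale} to Algorithm~\ref{alg:window}. All offers are threshold offers, so the mechanism is universally truthful. It remains to show that $\OPT(u)\le O(\Lambda)\E[\ALG]+O(h)$ when all $u_i(M)\le h$.

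No agent's level exceeds $k_0$. An agent whose level is below all windows has $y_i(M)<2^{k_0-L+1}\le2h/n$. We replace these bids by $0$ when applying Lemma~\ref{lem:safe}, which lowers $Y$ by at most $2h$. Call an agent active if her window contains her level, so that $\pi=1/\Lambda$.

If $B_i\ne0$ then $\ell_i\le k_i$. So only rungs $k\le k_i+w-1$ contribute to $B_i$, each with probability at most $1/\Lambda$. In terms of the original bids,
\[
\E[B_i(M)]\le\frac1\Lambda\sum_{k\le k_i+w-1}2^{k+1}\le\frac{2^{w+1}}{\Lambda}\,y_i(M)\le\frac{y_i(M)}{16}.
\]
Buyers take only items they claim. An active buyer accepts her offer and has $d_i\ge y_i$, so she receives all of $G_i$, which is worth at least $y_i(G_i)$ to her. Lemmas~\ref{lem:safe} and~\ref{lem:greedy} give
\[
\E[\ALG]\ge\frac{Y-2h-W/16}{4\Lambda}\ge\frac{\OPT(u)/64-2h}{4\Lambda}.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

A valuation is \emph{submodular over signals} (SOS)~\cite{EFFGK19} if, for each bundle, the gain from raising one signal is nonincreasing in the other signals. This implies subadditivity over signals.

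\begin{theorem}\label{thm:lower}
Let $b\ge2$ be an integer with $b^b\le n$. Every online mechanism that is truthful in expectation has ratio at least $(b+1)/28$. Hence its ratio is $\Omega(\log n/\log\log n)$. This holds even for unit-demand SOS valuations known in advance, with signals drawn i.i.d.\ from a known distribution.
\end{theorem}

\begin{proof}
\emph{The instance.} Items come in classes $k=0,\dots,b$, and class $k$ has $\lceil2nb^{-k}\rceil\le3nb^{-k}$ items. For $X\ne\emptyset$, let $\kappa=\kappa(X)$ be the highest class in $X$. All events involving $\kappa$ include the condition $X\neq\emptyset$. With $z=\min\{\lfloor s_i\rfloor,b\}$, define for $X\ne\emptyset$
\[
v_i(X,\sigs)=\begin{cases}
b^{\min\{\kappa,z\}}+z&\text{if all other signals are below }b+1,\\
2b^b+\max\{\kappa,z\}&\text{otherwise.}
\end{cases}
\]
Both expressions are nondecreasing in $\kappa$, so $v_i$ is unit-demand. Both are nondecreasing in $z$ and the second is at least the first, so $v_i$ is monotone.

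Raising $z$ by one adds at least $1$ to the first expression and at most $1$ to the second. So gains from $s_i$ are nonincreasing in the other signals, and the gap between the expressions is nonincreasing in $s_i$. Raising another signal gains this gap if it switches the case, and gains nothing otherwise. Higher signals of third agents can only prevent the switch. Thus $v_i$ is SOS.

Draw the signals independently from $\{0,\dots,b\}$, with $\Pr[s_i\ge z]=b^{-z}$. Then only the first case occurs, and $b^{-z}/2\le\Pr[s_i=z]\le b^{-z}$. Given $s_i=z$, Markov's inequality shows that with probability at least $1/2$, class $z$ has an item for every agent with signal $z$. Hence $\E[\OPT]\ge n(b+1)/4$.

\emph{What truthfulness implies.} Fix the arrival order, an agent $i$ who is not last, and the signals of her predecessors. Let $\mu_z$ be the distribution of her bundle when she reports $z$. It does not depend on later signals. So we may apply incentive compatibility at the profiles where all later signals equal $b+1$.

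At these profiles, raising her signal from $z$ to $z+1\le b$ raises her value by $1$ if $\kappa\le z$, and by $0$ otherwise. Add the two incentive constraints between $z$ and $z+1$. The payments cancel (this is weak monotonicity~\cite{BCLMNS06}), leaving $\mu_{z+1}(\kappa\le z)\ge\mu_z(\kappa\le z)$. Therefore
\[
\mu_{z+1}(\kappa\le z+1)\ge\mu_z(\kappa\le z)+\mu_{z+1}(\kappa=z+1),
\]
and by telescoping,
\begin{equation}\label{eq:mass}
\sum_{z=0}^b\mu_z(\kappa=z)\le1 .
\end{equation}

\emph{The welfare.} The additive terms $z$ contribute at most $n$ in expectation. We split the terms $b^{\min\{\kappa,z\}}$ into three cases.
\begin{itemize}
\item $\kappa=z$. Signals are independent, so by~\eqref{eq:mass} each agent but the last contributes at most $1$. The last contributes at most $b+1\le n$. The total is at most $2n$.
\item $\kappa<z$. The total is at most $n\sum_{z=1}^bb^{-z}b^{z-1}=n$.
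\item $\kappa>z$. The agent holds an item of class $\kappa$ and contributes at most $b^{\kappa-1}$. The total is at most $\sum_{k=1}^b3nb^{-k}b^{k-1}=3n$.
\end{itemize}
So $\E[\ALG]\le7n$ for every arrival order, which proves the theorem.
\end{proof}

\section{Improved Bounds for Offline Mechanisms without Separability}

Offline, a buyer's menu can use all the other signals. The difficulty is now that her report influences what other buyers choose, and hence what is left for her. We break this dependence by removing all the items a buyer claims, whether or not she takes them.

In this section, $u_i(X,z)$ is the value of agent $i$ when her signal is $z$ and all other signals are zero. Let $\bar v_i(X)=v_i(X,\sigs_{[n]\setminus\{i\}})$, and let $\OPT(\bar v)$ be the optimal welfare for these values. By monotonicity and subadditivity,
\begin{equation}\label{eq:split}
u_i(X)\le v_i(X,\sigs)\le u_i(X)+\bar v_i(X).
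\end{equation}

\subsection{Two Mechanisms}

The first mechanism collects the surplus above given prices $q$. Define the \emph{residual chain}
\[
u_i^q(X,z)=\max_{Z\subseteq X}\big(u_i(Z,z)-q(Z)\big).
\]
It is XOS, because it replaces each supporting vector $a$ by $(a-q)^+$.

\begin{lemma}\label{lem:surplus}
Fix a set $A$ of agents, prices $q$, and $\varepsilon\in(0,1)$. Let $u^q$ be the residual market on $A$, and let $T=\sum_{i\in A}u_i^q(M)$. There is a universally truthful mechanism that serves only agents in $A$ and has
\[
\E[\ALG]\ge\frac{\varepsilon^2}4\Big(\frac{\OPT(u^q)}{32}-6\varepsilon T\Big)-\OPT(\bar v).
\]
\end{lemma}

\begin{proof}
Run Algorithm~\ref{alg:greedy} in bold mode on $u^q$, and split $Q$ into testers and buyers. Make each $i\in Q$ active with probability $\pi=\varepsilon^2$. Call her rung $k$ affordable if $\varepsilon2^k<u_i^q(M)$. Her score is the sum of $y_i^k$ over affordable rungs if she is active, and $0$ otherwise. Since $y_i^k(M)<2^{k+1}$, we have $B_i(M)\le4u_i^q(M)/\varepsilon$.

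For an active buyer $i$, let $Z_i^k$ be the set of items $j$ with $y_{ij}^k>\tau_j$ that no buyer of smaller index claims. For every rung $k$, offer her each $X\subseteq Z_i^k$ at price $q(X)+\bar v_i(X)+\varepsilon2^k$. With the conventions of Section~\ref{sec:const}, she receives her best option under $v_i(\cdot,\sigs)$. Neither $\bar v_i$, her ladder, nor any other agent's score depends on $s_i$. So her menu does not depend on her report, and the mechanism is truthful.

By~\eqref{eq:split}, an option from rung $k$ gives her utility at most $u_i^q(M)-\varepsilon2^k$. So she uses only affordable rungs. She therefore takes only items of which she is the first claimant, and the allocation is feasible.

Suppose $y_i\neq0$. Her own rung is affordable, so she claims all of $G_i$. Thus the safe sets are disjoint, and $\sum_i\bar v_i(G_i)\le\OPT(\bar v)$. Also $G_i\subseteq Z_i^{k_i}$, so she may buy the subset of $G_i$ that attains $u_i^q(G_i)\ge y_i(G_i)$. As $2^{k_i}\le u_i^q(M)$, her utility is at least $y_i(G_i)-\bar v_i(G_i)-\varepsilon u_i^q(M)$. Lemma~\ref{lem:safe} now gives
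\[
\E[\ALG]\ge\frac\pi4\Big(Y-\frac{4\pi T}\varepsilon\Big)-\frac{\pi\varepsilon T}2-\OPT(\bar v),
\]
and $Y\ge\OPT(u^q)/32$ by Lemma~\ref{lem:greedy}.
\end{proof}

The second mechanism works when a small fraction of the agents already achieves high welfare. Let $h$, $L$ and $K$ be as in Section~\ref{sec:window}, and put $R=\lceil\log L\rceil$. Let $F$ be the expected optimal welfare, under $u$, of a random set that contains each agent independently with probability $2^{-R}\le1/L$.

\begin{lemma}\label{lem:thick}
There is a mechanism using only threshold offers such that $F\le O(\E[\ALG])+4h$ whenever all $u_i(M)\le h$.
\end{lemma}

\begin{proof}
Each agent draws $k\in K$ uniformly and independently. Run Algorithm~\ref{alg:greedy} in bold mode, but let her bid be $y_i=y_i^k$ if $s_i\in I_i^k$, and $y_i=0$ otherwise. Here $k$ need not be a rung. Split $Q$ into testers and buyers, and make each $i\in Q$ active with probability $\pi=1/16$. Her score is $y_i$ if she is active, and $0$ otherwise.

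An active buyer with $I_i^k\neq\emptyset$ gets the threshold offer $(\{j\in J:y_{ij}^k>\tau_j\},I_i^k)$. Buyers take only items they claim, and each receives her safe set. Lemmas~\ref{lem:safe} and~\ref{lem:greedy} give $\E[\ALG]\ge\frac1{64}(Y-W/16)\ge W/1024$.

It remains to bound $W$. Let $x_{iX}$ be the probability that $i$ is in the random set defining $F$ and receives $X$ in its optimum. Then $\sum_Xx_{iX}\le1/L$ for each agent, and $\sum_{i}\sum_{X\ni j}x_{iX}\le1$ for each item.

Say that $X$ has \emph{type} $k$ for $i$ if $2^{k+1}\le u_i(X)<2^{k+2}$. If $i$ draws this $k$, then $y_i(M)\ge2^k-2p^i(X)$. Indeed, either the right side is negative, or $U_i(s_i,2p^i)\ge2^k$ and so $s_i\in I_i^k$. Her draw is independent of $p^i$, and $p^i\le p$. Therefore
\[
\E[y_i(M)]=\sum_{k\in K}\frac1L\,\E[y_i(M)\mid k]\ge\sum_{k\in K}\ \sum_{X\text{ of type }k}x_{iX}\Big(\frac{u_i(X)}4-2\,\E[p(X)]\Big).
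\]
Bundles with no type in $K$ are worth at most $4h/n$. Summing over $i$ and using~\eqref{eq:W} gives $\frac43W\ge\frac14(F-4h)-\frac23W$. That is, $F\le8W+4h$.
\end{proof}

\subsection{Choosing the Prices}

If $F$ is small, welfare must grow substantially as the fraction of participating agents doubles from $2^{-R}$ up to $1$. We apply Lemma~\ref{lem:surplus} to a random one of these $R$ doublings.

\begin{theorem}\label{thm:offline}
For valuations that are XOS over items and subadditive over signals, there is a universally truthful offline mechanism with approximation ratio $O(\log\log n)$.
\end{theorem}

\begin{proof}
First suppose we are given $h\ge\max_iu_i(M)$. Give each agent an independent uniform time in $[0,1]$. Start from zero prices. In order of time, each agent adds to the current prices $q$ a bid for her signal with total $U_i(s_i,q)$. Let $q_t$ be the prices at time $t$, and let $P(t)=\E[q_t(M)]$. We need three facts.
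\begin{enumerate}
\item[(a)] $\OPT(u)\le2P(1)$. Indeed, the value of agent $i$ for her optimal bundle $O_i$ is at most the total of her bid plus $q_1(O_i)$, and the bids sum to $q_1$.
\item[(b)] The residual market $u^{q_t}$ on the agents with times in $(t,t']$ has optimum at least $q_{t'}(M)-q_t(M)$. To see this, give each item whose price rose in $(t,t']$ to the last agent who raised it in that interval. Her bundle $X$ satisfies $u_i(X)\ge q_{t'}(X)$. Taking $t=0$ shows that $P(2^{-R})\le F$.
\item[(c)] For $t\le1/2$, let $T_t$ be the sum of $u_i^{q_t}(M)$ over agents with times in $(t,2t]$. Then $\E[T_t]\le2(P(t)-P(t/2))$. To see this, fix $i$ and all other times, and let $q'$ be the prices at time $t$ in the process without $i$. With probability $t$ her time is in $(t,2t]$, and she adds $U_i(s_i,q')$ to $T_t$. With probability $t/2$ her time is in $(t/2,t]$. She then faces prices at most $q'$, and adds at least $U_i(s_i,q')$ to $q_t(M)-q_{t/2}(M)$.
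\end{enumerate}
Draw $t$ uniformly from $\{2^{-1},\dots,2^{-R}\}$. Apply Lemma~\ref{lem:surplus} with $\varepsilon=1/768$, prices $q_t$, and the set $A$ of agents with times in $(t,2t]$. This is truthful, because the agents who determine $q_t$ are not served. The bounds in (b) and (c) telescope over $t$, so
\[
\E[\ALG]+\OPT(\bar v)\ge\frac{\varepsilon^2}{4R}\Big(\frac{P(1)-F}{32}-12\varepsilon P(1)\Big)=\frac{\varepsilon^2}{256R}\big(P(1)-2F\big).
\]
Choose between this mechanism and that of Lemma~\ref{lem:thick} by a fair coin. By (a), the mixture satisfies
\[
\OPT(u)\le O(R)\,\E[\ALG]+O(h)+O(R)\,\OPT(\bar v).
\]
The same holds on every submarket, so Lemma~\ref{lem:scale} removes the parameter $h$ and the term $O(h)$.

Finally, with probability $1/2$ we run the following mechanism instead. Let $S$ contain each agent with probability $1/2$, and allocate the items for free among the other agents, optimally for the values $v_i(\cdot,\sigs_S)$. The reports of the served agents are ignored, so this is truthful. Its expected welfare is at least $\OPT(\bar v)/4$, by Lemma~\ref{lem:proxy} applied to the valuations $\bar v_i$. Since $\OPT\le\OPT(u)+\OPT(\bar v)$ by~\eqref{eq:split}, the overall ratio is $O(R)=O(\log\log n)$.
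\end{proof}

We do not know whether Theorem~\ref{thm:offline} can be improved to a constant, or whether Theorem~\ref{thm:const} extends to valuations that are subadditive over items.

\appendix
\section{Missing Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:proxy}]
The first two claims hold because $v_i$ is monotone and is XOS at every profile. Let $(O_i)$ be an optimal allocation. Given $i\notin S$, the sets $S$ and $S'=[n]\setminus(S\cup\{i\})$ have the same distribution. Subadditivity and monotonicity give
\[
v_i(O_i,\sigs)\le v_i(O_i,\sigs_{S\cup\{i\}})+v_i(O_i,\sigs_{S'\cup\{i\}}).
\]
Hence $\E[u_i(O_i)\mid i\notin S]\ge v_i(O_i,\sigs)/2$. Giving $O_i$ to each $i\notin S$ yields expected welfare at least $\OPT/4$ in the chain market.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Order the agents by decreasing $u_i(M)$, breaking ties by index. Let $i^*$ be the first agent and $H=u_{i^*}(M)$. We may assume $H>0$. Sample each agent with probability $1/2$, and give the sampled agents nothing. Then choose one of two branches by a fair coin. Below, $\ALG$ is the welfare of the combined mechanism.

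In the first branch, while $M$ is unsold, make each remaining agent the threshold offer $(M,I)$. Here $I$ is the set of signals with which she would precede all sampled agents. With probability at least $1/4$, agent $i^*$ is not sampled and the second agent, if there is one, is sampled. Then $i^*$ gets $M$. Hence $H\le8\,\E[\ALG]$.

In the second branch, let $h$ be the largest sampled value $u_i(M)$. If $h>0$, run the given mechanism on the remaining market $u'$. Let $\mathcal E$ be the event that this branch is chosen and $i^*$ is sampled. It has probability $1/4$ and implies $h=H$. Given $\mathcal E$, every other agent remains with probability $1/2$. Therefore
\[
\OPT(u)\le H+2\,\E[\OPT(u')\mid\mathcal E]\le2\alpha\,\E[\ALG\mid\mathcal E]+O(H)+2D\le O(\alpha)\,\E[\ALG]+2D.\qedhere
\]
\end{proof}

\end{document}
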